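\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Contagious Sets in Graphs without\\ Small Dense Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $r$-neighbor bootstrap percolation a vertex becomes active once $r$ of its neighbors are active. Let $m(G,r)$ be the least number of initially active vertices that suffices to activate all of $G$. Feige, Krivelevich and Reichman proved that a sparse random graph with $n$ vertices and average degree $d$ typically satisfies
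$$m(G,r)=\Theta\left(\frac{n}{d^{\frac{r}{r-1}}\log d}\right).$$
We prove that their upper bound, including the logarithm, holds for \emph{every} graph of minimum degree $d$ in which no subgraph on at most $d^{\frac{r}{r-1}+\eps}$ vertices has average degree above $(1-\eps)d$. The exponent $\frac r{r-1}$ in this hypothesis cannot be lowered. In particular, the bound holds for all graphs of girth at least $7$, for all graphs with no $4$-cycles when $r\ge3$, and for all expanders on at least $d^{\frac{r}{r-1}+\eps}$ vertices. It is tight up to a constant factor for every prescribed girth.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph and let $r\ge2$ be an integer, the \emph{threshold}. The process of \emph{$r$-neighbor bootstrap percolation} starts from a set $S\subseteq V$ of active vertices, the \emph{seeds}. In each round, all vertices that have $r$ or more active neighbors become active, and active vertices stay active. We write $\cl S$ for the set of vertices that are eventually active.

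\begin{definition}
The set $S$ is \emph{contagious} if $\cl S=V$. The size of a smallest contagious set is denoted by $m(G,r)$.
\end{definition}

Throughout, $\rho:=\frac r{r-1}$. In the random graph $G(n,d/n)$, about $n/d^\rho$ random seeds are needed to activate almost everything \cite{JLTV}. Feige, Krivelevich and Reichman \cite{FKR} showed that well chosen seeds do better: with high probability $m(G,r)=\Theta(n/(d^\rho\log d))$, for $1\ll d\ll (n\log\log n/\log^2n)^{1/\rho}$. At the other extreme, a disjoint union of cliques of degree $d$ needs $rn/(d+1)$ seeds.

Which properties of a graph make it as easy to activate as a random graph? This question was studied in \cite{CFKR} in terms of girth and eigenvalues. We show that the only obstruction is the one visible in the union of cliques, namely small subgraphs whose average degree is close to $d$.

\subsection{Our results}

\begin{theorem}\label{thm:main}
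For every $r\ge2$ and $\eps\in(0,1)$ there is a constant $C$ for which the following holds for all integers $d\ge2$ and all $N\ge1$. Let $G$ have $n$ vertices and minimum degree at least $d$. Suppose that every subgraph of $G$ with at most $N$ vertices has average degree at most $(1-\eps)d$. Then
$$m(G,r)\le C\left(\frac{n}{d^{\rho}\log d}+\frac{d^{\eps}n}{N}\right).$$
\end{theorem}

Nothing is assumed about regularity, codegrees, short cycles or connectivity, and $n$ may be arbitrarily large compared to $d$. If $N\ge d^{\rho+2\eps}$, the first term dominates and we obtain the bound of \cite{FKR}. Here are some special cases.

\begin{corollary}\label{cor:main}
Let $G$ have $n$ vertices and minimum degree $d\ge2$. Then $m(G,r)=O(n/(d^\rho\log d))$ in each of the following cases, with a constant depending only on $r$ and the fixed parameters.
\begin{enumerate}
\item $G$ has no cycle of length $2j$, for a fixed $j\ge3$.
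\item $G$ contains no $K_{s,s'}$, for fixed $s,s'$ with $2\le s<r$.
\item $G$ is $d$-regular, its second largest eigenvalue is at most $(1-\eps)d$, and $n\ge d^{\rho+\eps}$, for a fixed $\eps>0$.
\end{enumerate}
\end{corollary}

The first term in Theorem \ref{thm:main} is optimal up to the constant, and the second up to the factor $d^\eps$.

\begin{proposition}\label{prop:lower}
Fix $r\ge2$ and $g\ge3$, and let $d$ be large.
\begin{enumerate}
\item Some graph of minimum degree at least $d$ and girth at least $g$ satisfies $m(G,r)=\Omega(n/(d^\rho\log d))$.
\item For every integer $N\in[d,d^3]$, there are arbitrarily large graphs that satisfy the hypothesis of Theorem \ref{thm:main} with $\eps=1/2$ and have $m(G,r)\ge n/(100N)$.
\end{enumerate}
\end{proposition}

These results determine exactly which girth forces the random graph bound. For $r=2$ it is $7$, because the incidence graph of a projective plane has girth $6$ and fewer than $2d^2$ vertices. For $r\ge3$ it is $5$, because $K_{d,d}$ has girth $4$.

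\subsection{Related work}

Bootstrap percolation goes back to \cite{CLR}. Random seeds were analyzed on random regular graphs in \cite{BP} and on $G(n,p)$ in \cite{JLTV}. Following \cite{FKR}, Angel and Kolesnik located the sharp threshold for a contagious set of size $r$ in $G(n,p)$ \cite{AK1}, and improved the constant in the lower bound on $m(G,r)$ \cite{AK2}. Guggiola and Semerjian \cite{GS} used the cavity method to make predictions for random regular graphs.

Every graph of minimum degree $d$ satisfies $m(G,r)\le rn/(d+1)$ \cite{ABW,Re}. The work closest to ours is that of Coja-Oghlan, Feige, Krivelevich and Reichman \cite{CFKR}. For $d$-regular graphs and $r=2$ they proved the following bounds, where $\lambda(G)$ is the second largest eigenvalue in absolute value.
\begin{center}
\begin{tabular}{l|c|c}
Assumption & Bound in \cite{CFKR} & This paper\\ \hline
girth $\Omega(\log\log d)$ & $O(n/d^2)$ & $O(n/(d^2\log d))$\\
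girth at least $7$ & $O(n\log d/d^2)$ & $O(n/(d^2\log d))$\\
$\lambda(G)=O(\sqrt d)$ & $O(n/d^2)$ & $O(n/(d^2\log d)+d^\eps)$\\
$\lambda(G)\le(1-\eps)d$ & $O(n/d^{3/2})$ & $O(n/(d^2\log d)+d^\eps)$\\
no $4$-cycles & $O(n/d^{7/4})$ & $O(n/d^{2-\eps})$
\end{tabular}
\end{center}
They also obtained bounds of order $n/d^\rho$ for larger thresholds under strong girth or spectral assumptions, and suggested as conjectures that $O(n/d^2)$ holds in the last two rows. For expanders with $n\ge d^{2+\eps}$, Corollary \ref{cor:main} gives more than was conjectured. None of the bounds for deterministic graphs in \cite{CFKR} goes below $n/d^\rho$, which is the limit of random seeding in random graphs.

The passage from $n/d^\rho$ to $n/(d^\rho\log d)$ is analogous to the logarithmic gain of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} for independent sets in triangle-free graphs. Since a small contagious set creates a small subgraph of average degree close to $2r$, our problem is also related to the one solved by Janzer, Sudakov and Tomon \cite{JST}.

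\subsection{Overview of proof techniques}

The source of the logarithm is an idea of \cite{FKR}. If a random set of density $L/d^\rho$ is active, then the vertices with $r-1$ active neighbors span a graph of average degree about $L^{r-1}$. One seed activates a whole component of this graph. Even for $L<1$ there are enough components of size about $\log d/\log(2/L)$ to increase $L$ by a constant factor, and $O(\log\log d)$ such steps reach a supercritical density. In a random graph each step can expose fresh edges. A fixed graph has none to expose, and its cycles may create strong dependencies.

We argue by contradiction, assuming that no seed set is efficient. We first use a random walk to show that every cheap random seed set then stays essentially subcritical (Lemma \ref{lem:explode}). It follows that there is no large supply of small sets with a polynomial ratio of activated vertices to seeds (Lemma \ref{lem:Z}). This single fact controls all harmful dependencies: any strong overlap between neighborhoods would produce such sets.

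Fresh edges are replaced by a \emph{reservoir}. This is a collection of components, polynomially larger than we need, of which we activate a random sample. Given independent copies of a reservoir, we delete the overlaps and run a first moment argument along an exploration. This yields the components that form the next reservoir. Using copies multiplies the cost by a constant at each step, which is affordable because the earlier steps are geometrically cheaper.

We borrow a few further ideas. Amplifying activation probabilities through independent branches is the method used on trees in \cite{CFKR}. The extraction of an expanding subgraph is in the spirit of \cite{KS}. The mixing of locally defined random sets is a finite form of an observation of Lyons and Nazarov \cite{LN}. The weight doubling in Lemma \ref{lem:double} is a standard device for distributed packing and covering problems (see \cite{KMW}).

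\subsection{Preliminaries and notation}

Logarithms are natural, and $\xi:=d^{-\rho}$, so that $(d\xi)^{r-1}=1/d$ and $(d\xi)^r=\xi$. We write $\Gamma(v)$ for the set of neighbors of $v$, and $\partial X$ for the number of edges leaving a set $X$. The inner product of two functions on $V$ is $(f,g)=\sum_vf(v)g(v)$, with norm $\|f\|$. Distances and diameters are always measured in $G$.

We use the Lov\'asz Local Lemma, Harris's inequality (increasing events in a product space are positively correlated), and Chernoff's bound; see \cite{AS}. One form of the last is that a sum $X$ of independent variables with values in $[0,a]$ satisfies
\begin{equation}\label{eq:chernoff}
\Pr[X\ge2\E X+ay]\le2^{-y}.
\end{equation}

If $G$ has maximum degree at most $2d$, let $P$ be the transition matrix of the walk that crosses each incident edge with probability $1/(4d)$ and otherwise stays put. It is symmetric and positive semidefinite. We need Cheeger's inequality in the following form.

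\begin{lemma}\label{lem:cheeger}
If $\partial X\ge\gamma d|X|$ for every subset $X$ of the support of $f$, then $(f,Pf)\le(1-\gamma^2/16)\|f\|^2$. The same conclusion holds if $\sum_vf(v)=0$ and $\partial X\ge\gamma d|X|$ whenever $|X|\le n/2$.
\end{lemma}
\begin{proof}
Let $\mathcal E(f)=\sum_{uv\in E}(f(u)-f(v))^2=4d\,(f,f-Pf)$. Integrating over the level sets of $f^2$ and applying Cauchy--Schwarz gives
$\gamma d\|f\|^2\le\sum_{uv\in E}|f(u)^2-f(v)^2|\le(4d\,\mathcal E(f))^{1/2}\|f\|$.
For the second statement, subtract a median from $f$ and apply the first to the positive and negative parts.
\end{proof}

\subsection{Organization}

Section \ref{sec:reduce} reduces Theorem \ref{thm:main} to graphs with some expansion. Section \ref{sec:super} treats supercritical sets, and Section \ref{sec:pack} develops tools for packings. Section \ref{sec:log} obtains the logarithmic gain and completes the proof. Section \ref{sec:lower} proves Corollary \ref{cor:main} and Proposition \ref{prop:lower}, and Section \ref{sec:concl} lists open problems.

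\section{Reduction to expanding graphs}\label{sec:reduce}

Fix $r$ and $\eps$. We may assume that $\eps\le1/2$ and that $d$ is large in terms of $r$ and $\eps$.

\begin{proposition}\label{prop:core}
There are constants $\alpha,C_0>0$ such that the following holds, with
$$\theta:=C_0\left(\frac{\xi}{\log d}+\frac{d^\eps}{N}\right).$$
Let $G$ have $n$ vertices and all degrees in $[d/4,2d]$. Assume one of the following.
\begin{itemize}
\item[(A)] $\partial X\ge\eps d|X|/4$ whenever $|X|\le\exp(d^\alpha)$.
\item[(B)] $N\le n\le\exp(d^\alpha)$, and $\partial X\ge\eps d^{1-\alpha}|X|/8$ whenever $|X|\le n/2$.
\end{itemize}
Then some nonempty set $S$ satisfies $|S|\le\theta|\cl S|$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} from Proposition \ref{prop:core}]
Repeatedly delete edges whose endpoints both have degree above $d$. At most $dn$ edges remain. Then split each vertex into vertices with degrees in $[d,2d)$, dividing its edges among them. The new graph has at most $2n$ vertices. Merging the split vertices preserves the number of edges of a subgraph and does not increase its number of vertices, so the new graph satisfies the hypothesis of the theorem. Merging also turns contagious sets into contagious sets. It therefore suffices to treat the new graph.

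Suppose some seeds have been chosen, and let $G'$ be induced by the vertices that they fail to activate. All degrees in $G'$ lie in $[d-r,2d]$. If $G'$ is nonempty, we will find a nonempty $S$ that activates at least $|S|/\theta$ vertices of $G'$. Repeating this gives a contagious set of size at most $2\theta n$.

If all subgraphs of $G'$ with at most $\exp(d^\alpha)$ vertices have average degree at most $(1-\eps/2)d$, then $G'$ satisfies (A). Otherwise put $\gamma=\eps d^{-\alpha}/4$. Among the nonempty induced subgraphs of $G'$ with at most $\exp(d^\alpha)$ vertices, let $H$ maximize $e(H)/|H|-\gamma d\log|H|$. Then $a:=e(H)/|H|>(1-\eps)d/2$, and hence $|H|>N$. By maximality, every nonempty $X\subseteq V(H)$ spans at most $|X|(a-\gamma d\log(|H|/|X|))$ edges. Applying this to the complement of a vertex shows that $H$ has minimum degree at least $a\ge d/4$. Applying it to $X$ and its complement shows that, in $H$, we have $\partial X\ge\gamma d|X|\log2$ for $|X|\le|H|/2$. So $H$ satisfies (B). In either case Proposition \ref{prop:core} supplies $S$.
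\end{proof}

From now until the end of Section \ref{sec:log}, $G$ is as in Proposition \ref{prop:core}, and we assume for contradiction that
\begin{equation}\label{eq:star}
|\cl S|\le|S|/\theta\qquad\text{for all }S\subseteq V.
\end{equation}

\paragraph{Parameters.} In case (A) put $\eta=\alpha/300$ and $t=\lceil\log^3d\rceil$. In case (B) put $\eta=\eps/(400r)$ and $t=\lceil d^{4\alpha}\rceil$. In both cases let
$$M=\lfloor d^\eta\rfloor,\qquad D=M^{20},$$
and let $J$ be the least integer with $(3/2)^J\eta/3>2$. We take $\alpha=\eta/(60(J+1))$, computed with the values of $\eta$ and $J$ from case (B). Then in both cases
\begin{equation}\label{eq:par}
D^{20r}\le d^\eps,\qquad d\xi\le D^{-20},\qquad 2r(2t)^{J+1}\le d^{\eta/12}.
\end{equation}
The constant $C_0$ is chosen last, and no other constant depends on it.

\paragraph{Random sets.} Give the vertices independent \emph{labels}, each an infinite sequence of independent uniform variables. All random objects are functions of the labels, and independent copies of an object use separate coordinates. A random set $A$ has \emph{radius} $R$ if each event $v\in A$ is determined by the labels within distance $R$ of $v$. The rule may depend arbitrarily on $G$ and $v$. \emph{Radii matter only in case (A). In case (B), all conditions on radii are to be ignored.}

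\begin{definition}
In case (A), a random set $S$ \emph{has cost} $q$ if $\E|S|\le qn$. In case (B), it has cost $q$ if $|S|\le qn$ outside an exceptional event of probability $O(2^{-D})$.
\end{definition}

Costs add under unions. The implied constant stays bounded during the proof, because we take unions of boundedly many sets and Lemma \ref{lem:spread} discards earlier exceptional events.

\section{Supercritical sets}\label{sec:super}

The first lemma says that a walk started in a random set forgets where it came from. It is the only place where we use expansion or (\ref{eq:star}) directly.

\begin{lemma}\label{lem:mix}
Let $S$ have cost $q$. There is a function $h:V\to[0,\infty)$ with $\sum_vh(v)\le2qn/\theta$ and $Ph\le h+r/d$ that has the following property. If $K\subseteq V$ is fixed, and $A\subseteq K$ is a random set of radius $D^{10}$ with $\Pr[v\in A]=x$ for all $v\in K$, then
$$\E(P^t\one_A,\one_{\cl S})\le x\,(P^t\one_K,h)+d^{-10}n.$$
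Here $A$ and $S$ may be dependent.
\end{lemma}
\begin{proof}
In case (B), Lemma \ref{lem:cheeger} shows that all entries of $P^t$ are at most $2/n$. By (\ref{eq:star}), $(P^t\one_A,\one_{\cl S})\le2q|A|/\theta$ outside the exceptional event. So the constant function $h=2q/\theta$ works.

In case (A), put $h(v)=\Pr[v\in\cl S]$. The bound on its sum follows from (\ref{eq:star}). A vertex outside $\cl S$ has fewer than $r$ neighbors in $\cl S$, so $Ph\le h+r/d$.

Let $f=\one_A-x\one_K$. Reveal the labels one at a time, and write $f=\sum_{w\in V}f_w$ as the sum of the martingale differences. Each $f_w$ is supported within distance $D^{10}$ of $w$. The ball of radius $D^{10}+t$ around $w$ has at most $\exp(D^{11})\le\exp(d^\alpha)$ vertices. By Lemma \ref{lem:cheeger}, the restriction of $P$ to this ball has norm at most $1-\eps^2/256$. Hence $\|P^tf_w\|\le d^{-10}\|f_w\|$. By orthogonality of martingale differences,
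$$\E\|P^tf\|^2=\sum_w\E\|P^tf_w\|^2\le d^{-20}\E\|f\|^2\le d^{-20}n.$$
Cauchy--Schwarz gives $\E(P^tf,\one_{\cl S})\le d^{-10}n$, as required.
\end{proof}

\begin{lemma}\label{lem:explode}
There is a constant $C_1$ such that the following holds. Let $S$ have cost $q$, and let $A\subseteq\cl S$ be a random set of radius $D^{10}/2$. Then at most $(C_1q/\theta+1/t)n$ vertices $v$ satisfy $\Pr[v\in A]\ge\xi d^{\eta/3}$.
\end{lemma}
\begin{proof}
Take $r^J$ independent copies of $(S,A)$. Let $S^*$ be the union of the copies of $S$, and let $h$ be given by Lemma \ref{lem:mix} for $S^*$. Put
$$\delta_i=10^{i-J-1},\qquad a_i=(3/2)^i\eta/3,\qquad x_i=\xi d^{a_i},\qquad C_1=2r^J/\delta_0.$$
At most $C_1qn/\theta$ vertices have $h>\delta_0$. Suppose the lemma fails. We construct, for $0\le i\le J$, a set $K_i$ and a random set $A_i$ such that:
\begin{itemize}
\item $|K_i|\ge n/(t(2t)^i)$, and every $v\in K_i$ has $h(v)\le\delta_i$ and $\Pr[v\in A_i]\ge x_i$;
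\item $A_i$ is built from $r^i$ of the copies, is activated by their seeds, and has radius $D^{10}/2+i(t+1)$.
\end{itemize}
Since $x_J>1$, this is a contradiction. For $i=0$ take $A_0=A$; the set $K_0$ exists because the lemma fails.

Let $i<J$, and write $K=K_i$ and $x=x_i$. By deleting vertices independently, obtain $B_0\subseteq A_i\cap K$ with $\Pr[v\in B_0]=x$ for all $v\in K$. Let $B_s\subseteq\cl{S^*}$ be the active set after $s$ rounds of the process started from $B_0$. Let $X_0,\dots,X_t$ be an independent walk with transition matrix $P$ and with $X_0$ uniform in $K$.

The event $X_0\in B_0$ has probability $x$, and conditioning on it does not change the law of the walk. Under this conditioning, Lemma \ref{lem:mix} bounds the probability that $X_t\in\cl{S^*}$ by $\delta_i+tr/d+o(1)\le1/4$. Moreover, $h(X_s)+(t-s)r/d$ is a nonnegative supermartingale. So the walk visits a vertex with $h>\delta_{i+1}$ with probability at most $(\delta_i+tr/d)/\delta_{i+1}\le1/4$. If neither event occurs, the walk starts in $B_0$ and ends outside $B_t$. Hence for some fixed $s<t$,
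\begin{equation}\label{eq:exit}
\Pr\big[X_0\in B_0,\ X_s\in B_s,\ X_{s+1}\notin B_{s+1},\ h(X_{s+1})\le\delta_{i+1}\big]\ge\frac x{2t}.
\end{equation}
On this event the walk crosses an edge at step $s+1$. Define
$$g(v,u)=\Pr[v\in B_s,\ u\notin B_{s+1}],\qquad y(u)=\sum_{v\in\Gamma(u)}\min\{x,g(v,u)\}.$$
The walk crosses a given directed edge at a given step with probability at most $1/(4d|K|)$. Conditioning on the walk in (\ref{eq:exit}) therefore gives
$$\sum_{u:\ h(u)\le\delta_{i+1}}y(u)\ge\frac{2dx|K|}t.$$
Let $K_{i+1}$ consist of the vertices with $h(u)\le\delta_{i+1}$ and $y(u)\ge y:=dx|K|/(tn)$. Since $y(u)\le2dx$ for all $u$, we get $|K_{i+1}|\ge|K|/(2t)$. By (\ref{eq:par}), $y/(2r)\ge d^{1-\eta/12}x$.

Fix $u\in K_{i+1}$ and a set $F$ of fewer than $r$ vertices. Then $\sum_{v\in\Gamma(u)\setminus F}g(v,u)\ge y-rx\ge y/2$. When $u\notin B_{s+1}$, fewer than $r$ neighbors of $u$ lie in $B_s$. So $B_s$ meets $\Gamma(u)\setminus F$ with probability at least $y/(2r)$.

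Let $A_{i+1}$ be the set of vertices with at least $r$ neighbors in the union of $r$ independent copies of $B_s$. Picking one new neighbor from each copy in turn, we obtain
$$\Pr[u\in A_{i+1}]\ge\left(\frac y{2r}\right)^r\ge\xi d^{\,r(a_i-\eta/12)}\ge\xi d^{\,3a_i/2}=x_{i+1}.\qedhere$$
\end{proof}

\section{Packings}\label{sec:pack}

\begin{definition}
Let $S$ be a random set. A \emph{packing over $S$} is a random assignment of weights $\mu(Q,I)\ge0$ to pairs of vertex sets, with two properties.
\begin{enumerate}
\item In every pair of positive weight, $Q$ is nonempty and has diameter at most $D$, $|I|\le D^2$, and $Q\subseteq\cl{S\cup I}$.
\item The \emph{load} $\sum_{(Q,I):\,v\in Q}\mu(Q,I)$ of every vertex $v$ is at most $1$.
\end{enumerate}
Its \emph{mass} is the sum of the loads. It has \emph{ratio} $\kappa$ if $|Q|\ge\kappa|I|$, and it \emph{lies in} $T$ if $Q\subseteq T$, for all pairs of positive weight. It has \emph{radius} $R$ if $\mu(Q,I)$ is determined by the labels within distance $R$ of $Q$.
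\end{definition}

The radius of a random collection of pairs is defined in the same way. Random choices concerning a pair $(Q,I)$ use the label of the first vertex of $Q$. We will construct most packings by the following procedure.

\begin{lemma}\label{lem:double}
Let $\mathcal F$ be a family of nonempty vertex sets of size at most $D^2$ and diameter at most $D$. There are weights on $\mathcal F$ with all loads at most $1$, and a set $F$ that meets every member of $\mathcal F$, such that the mass is at least $|F|/2$. The weight of $Q$ depends only on the members of $\mathcal F$ within distance $D^6$ of $Q$.
\end{lemma}
\begin{proof}
Each vertex lies in at most $2^{D^4}$ members. Start with all weights equal to $2^{-D^4-1}$, and call a vertex \emph{full} if its load is at least $1/2$. In each of $D^4$ rounds, double the weight of every member that has no full vertex. No load ever exceeds $1$. Let $F$ be the final set of full vertices. A member disjoint from $F$ would have reached weight $1/2$, making its vertices full. So $F$ meets every member. Each round increases the range of dependence by at most $D$.
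\end{proof}

The next lemma combines packings into a random set that covers most vertices with roughly a prescribed probability.

\begin{lemma}\label{lem:spread}
Let $S$ have cost $q$, let $0<\tau\le1$, and let $z\ge d^{-3}$. Suppose that for every $T$ with $|T|\ge\tau n$ there is a packing over $S$, of ratio $\kappa$ and radius $R$, that lies in $T$ and has expected mass at least $2zn$.

Then there are a random set $S'$ of cost $q$ and a random collection $\cW$, of radius $R$, of pairs $(Q,I)$ taken from these packings, with the following properties.
\begin{enumerate}
\item $Q\subseteq\cl{S'\cup I}$ for all $(Q,I)\in\cW$.
\item More than $(1-\tau)n$ vertices belong to the union of the sets $Q$ with probability at least $z/2$.
\item If each pair of $\cW$ is kept independently with probability $p$, then the union of the kept sets $I$ has cost $2pz/\kappa+D^3/N$.
\end{enumerate}
\end{lemma}
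\begin{proof}
Let $\mu_T$ be the packing for $T$. In case (B), replace $(S,\mu_T)$ by one fixed outcome $(S_T,\mu_T)$ with $|S_T|\le qn$ and mass at least $zn$. Such an outcome exists because the mass never exceeds $n$. Scale its weights down so that the mass is exactly $zn$.

We choose deterministic coefficients $a_T\ge0$, starting from zero. Let $T$ be the set of vertices whose expected load in $\sum_{T'}a_{T'}\mu_{T'}$ is below $z$. While $|T|\ge\tau n$, increase $a_T$ until some vertex of $T$ reaches expected load $z$, and update $T$. At the end all expected loads are at most $z$, and more than $(1-\tau)n$ of them equal $z$. Comparing masses gives $\sum a_T\le1$.

In case (A), put $S'=S$ and $\mu=\sum a_T\mu_T$. In case (B), let $(S',\mu)=(S_T,\mu_T)$ with probability $a_T$, and $(S',\mu)=(\emptyset,0)$ with the remaining probability. In both cases $\mu$ is a packing over $S'$ with the expected loads just described. Its mass is at most $zn$, in expectation in case (A) and always in case (B).

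Given $\mu$, put each pair in $\cW$ independently with probability $\mu(Q,I)$. A vertex of load $x\le1$ is covered with probability at least $1-e^{-x}\ge x/2$, which gives the second property. Given $\mu$, the expected sum of the sizes of the kept sets $I$ is at most $p/\kappa$ times the mass. This gives the third property, using (\ref{eq:chernoff}) and $n\ge N$ in case (B).
\end{proof}

We can now rule out large packings of polynomial ratio. Put
$$z_+=\xi\sqrt M,\qquad \zeta(q)=\frac{C_1}{\theta}\left(q+\frac{2z_+}M+\frac{D^3}N\right)+\frac1t.$$

\begin{lemma}\label{lem:Z}
Let $S$ have cost $q$. There is a fixed set $Z$ with $|Z|\le\zeta(q)n$ such that every packing over $S$ of ratio $M$ and radius $D^9$ that lies in $V\setminus Z$ has expected mass less than $2z_+n$.
\end{lemma}
\begin{proof}
We may assume $\zeta(q)<1$. If there is no such $Z$, apply Lemma \ref{lem:spread} with $\tau=1-\zeta(q)$, $z=z_+$, $\kappa=M$ and $p=1$. The union of the sets $Q$ has radius $D^9+D$ and is activated by a random set of cost $q+2z_+/M+D^3/N$. More than $\zeta(q)n$ vertices belong to it with probability at least $z_+/2\ge\xi d^{\eta/3}$. This contradicts Lemma \ref{lem:explode}.
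\end{proof}

\section{The logarithmic gain}\label{sec:log}

\begin{definition}
An \emph{$(L,\tau,q)$-reservoir} consists of a random set $S$ and a random collection $\cW$ of pairs $(Q,I)$ with the following properties.
\begin{enumerate}
\item In every pair, $|I|=1$, $Q\subseteq\cl{S\cup I}$, and $Q$ has size at most $\log d$ and diameter at most $2\log d$.
\item The union $W$ of the sets $Q$ satisfies $\Pr[v\in W]\ge L\xi D/2$ for all but at most $\tau n$ vertices.
\item If each pair is \emph{kept} independently with probability $1/D$, then the union of $S$ and the kept sets $I$ has cost $q$.
\end{enumerate}
Its radius is that of $\cW$. We call the union in the third property its \emph{seed set}, and write $A$ for the union of the kept sets $Q$. The seed set activates $A$.
\end{definition}

\subsection{One step}

Put $b=4096r^2$, $c_0=(64r^2)^{-(r-1)}$ and $c_1=c_0/(64r)$.

\begin{proposition}\label{prop:step}
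Suppose there is an $(L,\tau,q)$-reservoir of radius $R\le D^8$, where $L\ge\log^{-3}d$ and $\zeta(2rq)\le\tau\le1/b$. Let the real number $\lambda$ and the integer $k$ satisfy
$$(\log d)^{-3r}\le\lambda\le\min\{2,\,c_1b\tau L^{r-1}\},\qquad1\le k\le M,\qquad(\lambda/2)^{2k}\ge1/D.$$
Then there is a random set $\bar S$ of cost $2rq$ with the following property, where $Z$ is given by Lemma \ref{lem:Z} for $\bar S$.

For every $T$ with $|T|\ge b\tau n$, there is a packing over $\bar S$ of radius $R+D^7$ that lies in $T\setminus Z$ and has expected mass at least $D^{11}\xi n$. In all its pairs $|I|=1$, $|Q|=k$, and $Q$ has diameter at most $2k$.
\end{proposition}

The proof takes up this subsection. Take independent copies of the reservoir, indexed by $(\sigma,i)$ with $\sigma\in\{1,2\}$ and $1\le i\le r-1$. Let $\bar S$ be the union of their seed sets. By Chernoff's bound and the Local Lemma, we can fix a partition of the edges of $G$ into spanning subgraphs $G_1,\dots,G_r$, each of minimum degree at least $d/(8r)$. Neighbors of a vertex in different $G_i$ are distinct.

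\paragraph{Stage I: the reservoir has many neighbors.} Call a vertex \emph{rich} if, for every $i<r$, it has a $G_i$-neighbor in $W$ with probability at least $dL\xi D/(64r^2)$.

\begin{lemma}\label{lem:rich}
All but at most $(32r+1)\tau n$ vertices are rich.
\end{lemma}
\begin{proof}
At most $32r\tau n$ vertices have $d/(16r)$ or more neighbors among the $\tau n$ exceptions in the definition of a reservoir. Let $u$ be any other vertex, and let $X$ count its $G_i$-neighbors in $W$. Then $\E X\ge dL\xi D/(32r)$. If $u$ is not rich, then for some $i$ we must have $\E[X;X\ge r]\ge dL\xi D/(64r)$.

Given $\cW$ with $X\ge r$, we claim that $u$ has at least $r$ neighbors in $A$ with probability at least $X/(4d)$. If $X\le\sqrt d$, this probability is at least $D^{-r}\ge X/d$. If $X>\sqrt d$, we can greedily match at least $\sqrt d/\log d$ of the neighbors to distinct pairs containing them. At least $r$ of these pairs are kept with probability at least $1/2\ge X/(4d)$.

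So $u$ has at least $r$ neighbors in $A$ with probability at least $L\xi D/(256r)\ge\xi d^{\eta/3}$. By Lemma \ref{lem:explode}, at most $\zeta(q)n\le\tau n$ vertices have this property.
\end{proof}

Let $V_0$ be the set of rich vertices outside $Z$, so that $|V\setminus V_0|\le33r\tau n$. Fix $T$, and put $V_1=T\cap V_0$ and $V_2=V_0$. For $\sigma\in\{1,2\}$, consider the vertices of $V_\sigma$ that have
\begin{itemize}
\item a $G_i$-neighbor in $A_{\sigma,i}$ for every $i\le r-2$, and
\item a $G_{r-1}$-neighbor in $W_{\sigma,r-1}$.
\end{itemize}
Passing from $W$ to $A$ reduces the probability of having a neighbor by a factor of at most $D$. Hence each vertex of $V_\sigma$ qualifies with probability at least
$$p_0:=D\left(\frac{dL\xi}{64r^2}\right)^{r-1}=\frac{c_0L^{r-1}D}d\ge\frac1d.$$
Delete qualifying vertices independently to obtain a set $U_\sigma$ containing each vertex of $V_\sigma$ with probability exactly $p_0$. The sets $U_1$ and $U_2$ are independent.

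For $u\in U_\sigma$, let its \emph{color} be the first pair $(Q,I)\in\cW_{\sigma,r-1}$, in a fixed order, for which $Q$ contains a $G_{r-1}$-neighbor of $u$. Colors for different $\sigma$ are regarded as different. We say that $u$ is \emph{kept} if its color is kept.

Let $H$ be the bipartite graph whose sides are disjoint copies of $U_1$ and $U_2$, with $u\in U_1$ joined to $v\in U_2$ when $uv\in G_r$. Given $H$ and its coloring, the colors are kept independently with probability $1/D$. Once $\bar S$ has been seeded, a vertex of $H$ becomes active in each of these situations:
\begin{itemize}
\item[(a)] it has two active $G_r$-neighbors;
\item[(b)] it has one active $G_r$-neighbor, and the set $I$ of its color is active.
\end{itemize}
The last condition in (b) holds automatically for kept vertices.

The number of ordered pairs in $V_1\times V_2$ that are edges of $G_r$ is at least
$|T|d/(8r)-4d\cdot33r\tau n\ge b\tau dn/(16r)$. Therefore
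\begin{equation}\label{eq:H}
\E\,e(H)\ge\frac{p_0^2b\tau dn}{16r}\ge4\lambda Dp_0n,\qquad\E|V(H)|\le2p_0n.
\end{equation}

\paragraph{Stage II: removing overlaps.} Put $\Delta=2MD$. Let $H'$ be obtained from $H$ by deleting all vertices of degree at least $\Delta$.

\begin{lemma}\label{lem:heavy}
$\E[e(H)-e(H')]\le p_0n$.
\end{lemma}
\begin{proof}
For $v\in V$, let $\beta(v)$ be the number of its $G_r$-neighbors in $U_2$, and let $Q_v$ be the set of those that are kept. Give $(Q_v,\{v\})$ weight $1/(2d)$ whenever $|Q_v|\ge M$. By (b), this is a packing over $\bar S$ of ratio $M$, and it lies in $V\setminus Z$.

If $\beta(v)\ge\Delta$, the conditional expectation of $|Q_v|\one_{|Q_v|\ge M}$ is at least $\beta(v)/D-M\ge\beta(v)/(2D)$. So Lemma \ref{lem:Z} and (\ref{eq:par}) give
$$\sum_v\E[\beta(v);\beta(v)\ge\Delta]\le8dDz_+n\le n/2.$$
As $U_1$ is independent of $U_2$, the expected number of edges at deleted vertices of side $1$ is at most $p_0n/2$. The same argument applies to side $2$.
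\end{proof}

In a subgraph of $H$, write $\chi(w)$ for the set of colors of the neighbors of $w$. Say that $u$ \emph{shadows} $w$ if at least $M^{15}$ neighbors of $u$ have colors in $\chi(w)$. This is possible only when $u$ and $w$ are on the same side.

\begin{lemma}\label{lem:clean}
There is a subgraph $H^*$ of $H'$, determined by $H'$ and its coloring, whose side $1$ has expected size at least $n/d$, and in which
\begin{enumerate}
\item all degrees lie in $[\lambda D,\Delta]$;
\item any two vertices have fewer than $2M$ common neighbors;
\item every vertex is shadowed by fewer than $M^{10}$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a subset $Q$ of one side of $H'$ \emph{cheap} if it is of one of two types.

\emph{Type 1:} $Q$ consists of $2M$ common neighbors of two vertices. Let $I$ consist of these two vertices.

\emph{Type 2:} $|Q|=2M\Delta$, the set $Q$ is covered by the neighborhoods of at most $M^{10}$ vertices, and all colors of $Q$ lie in $\chi(w)$ for a single vertex $w$. Let $I$ consist of the covering vertices together with the seeds of the colors in $\chi(w)$. Then $|I|\le M^{10}+\Delta\le2\Delta$.

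By (a) and (b), in both types $Q\subseteq\cl{\bar S\cup I}$ and $|Q|\ge M|I|$. Also $|Q|\le D^2$, the diameter of $Q$ is $O(\log d)$, and cheapness is determined by the part of $H'$ within distance $O(\log d)$ of $Q$. For each cheap $Q$ we select one $I$ by a fixed rule.

Apply Lemma \ref{lem:double} to the cheap sets of each side. The weights form a packing over $\bar S$ of ratio $M$ that lies in $V\setminus Z$. So by Lemma \ref{lem:Z}, the set meeting all cheap sets of that side has expected size at most $4z_+n$. Delete these two sets from $H'$. In expectation this removes at most $8\Delta z_+n\le n/d\le p_0n$ edges.

Now repeatedly delete vertices of degree below $\lambda D$, and let $H^*$ be what remains. By (\ref{eq:H}) and Lemma \ref{lem:heavy},
$$\E\,e(H^*)\ge(4\lambda D-2-2\lambda D)p_0n\ge\lambda Dp_0n.$$
Hence side $1$ of $H^*$ has expected size at least $\lambda Dp_0n/\Delta\ge n/d$.

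The first property is clear, and the second holds because no cheap set survives. Suppose that $M^{10}$ vertices shadow $w$. For each of them choose $M^{15}$ neighbors with colors in $\chi(w)$. By the second property, the union of these sets has size at least $M^{25}-M^{21}\ge2M\Delta$. It then contains a cheap set of type 2, a contradiction.
\end{proof}

\paragraph{Stage III: finding large components.} Condition on $H$ and its coloring, which determine $H^*$.

\begin{lemma}\label{lem:explore}
Let $v$ be on side $1$ of $H^*$. With probability at least $D^{-5}$, the vertex $v$ is kept, and its component among the kept vertices of $H^*$ has at least $k$ vertices on side $1$.
\end{lemma}
\begin{proof}
We work in $H^*$ and explore generations $Y_0=\{v\},Y_1,\dots$, without requiring $v$ to be kept. Suppose that $Y_0,\dots,Y_i$ have been defined, each of size at most $M^2$, and that $i\le2k$. Let $E_i$ be the set of neighbors of $Y_i$ that
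\begin{itemize}
\item have a color outside $\chi(w)$ for all $w\in Y_0\cup\dots\cup Y_{i-1}$, and
\item shadow no vertex of $Y_0\cup\dots\cup Y_i$.
\end{itemize}
Reveal which colors of $E_i$ are kept, and let $Y_{i+1}$ be the set of kept vertices of $E_i$. By the first condition, none of these colors was revealed earlier. By the second, no vertex shadows a vertex of an earlier generation. Since every vertex shadows itself, the generations are disjoint.

There are at most $3M^3$ vertices in $Y_0\cup\dots\cup Y_i$. Let $u\in Y_i$. The first condition excludes at most $3M^3\cdot M^{15}$ of its neighbors, and the second at most $3M^3\cdot M^{10}$. At most $2M\cdot M^2$ of its neighbors are shared with other members of $Y_i$. The total is less than $M^{19}\le\lambda D/2$. Thus $|E_i|\ge\lambda D|Y_i|/2$, and
\begin{equation}\label{eq:growth}
\E\big[\,|Y_{i+1}|\ \big|\ \text{the past}\,\big]\ge\frac\lambda2|Y_i|,\qquad|Y_{i+1}|\le M^2\Delta.
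\end{equation}
Let $\nu$ be the first $i$ with $|Y_i|>M^2$ or $i=2k$. Up to time $\nu$, the sequence $(2/\lambda)^i|Y_i|$ is a submartingale. Hence
$$1\le\E\big[(2/\lambda)^\nu|Y_\nu|\big]\le D\cdot M^2\Delta\cdot\Pr[Y_\nu\ne\emptyset].$$

Suppose $Y_\nu\ne\emptyset$. If $\nu=2k$, we have reached at least $k$ vertices of side $1$, one in each even generation. If $\nu<2k$ is even, then $Y_\nu$ itself contains $k$ such vertices. If $\nu$ is odd, reduce $Y_\nu$ to $M^2$ vertices and explore one more generation. By (\ref{eq:growth}) its expected size is at least $\lambda M^2/2\ge2k$, so it has at least $k$ vertices with probability at least $1/(M^2\Delta)$.

Therefore, with probability at least $D^{-1}(M^2\Delta)^{-2}\ge D^{-4}$, at least $k$ vertices of side $1$ can be reached from $v$ by paths whose vertices other than $v$ are kept. This event and the event that $v$ is kept are both increasing in the set of kept colors. Harris's inequality completes the proof.
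\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Form a graph $\Lambda$ on the kept vertices of side $1$ of $H'$, joining two of them if they have a common kept neighbor in $H'$. Its maximum degree is at most $\Delta^2$. By Lemmas \ref{lem:clean} and \ref{lem:explore}, the expected number of vertices in components of $\Lambda$ of size at least $k$ is at least $D^{-5}n/d$.

Apply Lemma \ref{lem:double} to the $k$-sets $Q$ that are connected in $\Lambda$, and let $I$ consist of the first vertex of $Q$. By (b), $Q\subseteq\cl{\bar S\cup I}$. We obtain a packing over $\bar S$ of the required form, lying in $T\setminus Z$. Its radius is at most $R+D^7$, because it is defined from $H'$; the graph $H^*$ is used only in the analysis.

If $F$ is the set from Lemma \ref{lem:double}, all components of $\Lambda-F$ have fewer than $k$ vertices. So at most $(1+k\Delta^2)|F|\le D^3|F|$ vertices lie in components of $\Lambda$ of size at least $k$. The expected mass is thus at least $D^{-8}n/(2d)$, which exceeds $D^{11}\xi n$ by (\ref{eq:par}).
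\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Proposition \ref{prop:core}]
Choose a constant $L_*\ge1$ with $c_1L_*^{r-1}\ge2$. Put $\ell=\lceil\log_b\log d\rceil$, so that $\log d\le b^\ell\le b\log d$. For $0\le j\le\ell$ let
$$L_j=L_*b^{2(j-\ell)},\qquad\tau_j=b^{j-\ell-1},\qquad q_j=C_2b^{j-\ell}\frac{\xi}{\log d}+(3r)^j\frac{D^3}N,$$
where $C_2$ is a large constant. Take $C_0=4rbC_1C_2$. The definitions of $\theta$ and $\zeta$, together with (\ref{eq:par}), give
$$\zeta(2rq_j)\le\frac{\tau_j}2+o\left(\frac1{\log d}\right)\le\tau_j.$$
Also $L_j\ge\log^{-3}d$. We show by induction that an $(L_j,\tau_j,q_j)$-reservoir of radius $jD^7$ exists for every $j\le\ell$.

For $j=0$ let $S=\emptyset$, and put each pair $(\{v\},\{v\})$ in $\cW$ independently with probability $L_0\xi D$. By (\ref{eq:chernoff}), the seed set has cost $2L_0\xi+D^3/N$. This is at most $q_0$ if $C_2\ge2L_*$.

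Now let $j<\ell$, and write $i=\ell-j$. Apply Proposition \ref{prop:step} with
$$\lambda=\min\{1,\,c_1\tau_{j+1}L_j^{r-1}\}\ge b^{-2ri},\qquad k=\left\lfloor\frac{\log D}{2\log(2/\lambda)}\right\rfloor.$$
Here $\lambda\ge(\log d)^{-3r}$, and $(\log d)/(C_3i)\le k\le\log d$ for a constant $C_3$. Then apply Lemma \ref{lem:spread} to the resulting packings, with $\tau=\tau_{j+1}$, $z=L_{j+1}\xi D$, $\kappa=k$ and $p=1/D$. This gives a reservoir with parameters $L_{j+1}$ and $\tau_{j+1}$, whose seed set has cost
$$2rq_j+\frac{2L_{j+1}\xi}k+\frac{D^3}N\le\Big(2rC_2b^{-i}+2C_3L_*\,i\,b^{-2(i-1)}\Big)\frac\xi{\log d}+(3r)^{j+1}\frac{D^3}N.$$
Since $2r\le b/2$ and $i\le b^{i-1}$, this is at most $q_{j+1}$ if $C_2\ge4C_3L_*$. The induction is complete.

Finally, apply Proposition \ref{prop:step} to the last reservoir. Since $b\tau_\ell=1$ and $c_1L_\ell^{r-1}\ge2$, we may take $\lambda=2$, $k=M$ and $T=V$. We obtain a packing over $\bar S$ of ratio $M$ and radius at most $D^9$. It lies in $V\setminus Z$ and has expected mass at least $D^{11}\xi n\ge2z_+n$. This contradicts the choice of $Z$ in Lemma \ref{lem:Z}. So (\ref{eq:star}) is false, which proves Proposition \ref{prop:core} and Theorem \ref{thm:main}.
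\end{proof}

\section{Applications and lower bounds}\label{sec:lower}

\begin{proof}[Proof of Corollary \ref{cor:main}]
A graph on $x$ vertices with no cycle of length $2j$ has $O(x^{1+1/j})$ edges \cite{BS}, and one with no $K_{s,s'}$ has $O(x^{2-1/s})$ edges \cite{KST}. So in the first two cases a subgraph of average degree above $d/2$ has $\Omega(d^j)$ and $\Omega(d^{s/(s-1)})$ vertices, respectively. Both exponents exceed $\rho$, and Theorem \ref{thm:main} applies with a sufficiently small $\eps$.

In the third case, let $\lambda_2$ be the second eigenvalue. Every set $X$ satisfies $\partial X\ge(d-\lambda_2)|X|(1-|X|/n)$. So sets of size at most $n/2$ span average degree at most $(1-\eps/2)d$. Theorem \ref{thm:main} with $N=n/2$ gives $m(G,r)=O(n/(d^\rho\log d)+d^{\eps/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
For the first part take $G\sim G(n,2d/n)$ with $n=d^{3g}$. By the theorem of \cite{FKR} quoted in the introduction, with high probability $m(G,r)=\Omega(n/(d^\rho\log d))$. By Chernoff's bound, with high probability all degrees exceed $3d/2$. The expected number of subgraphs with $x<2g$ vertices and $x+1$ edges is $O(d^{2g}/n)=o(1)$. So with high probability the cycles of length below $g$ are vertex-disjoint. Delete one edge from each of them. This lowers each degree by at most one and cannot decrease $m(G,r)$.

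For the second part take $G(n_0,2d/n_0)$ with $n_0=100N$. With high probability its minimum degree is at least $d$. The probability that some set of $x\le N$ vertices spans more than $xd/4$ edges is at most
$$\sum_{x=1}^Nn_0^x\left(\frac{4ex}{n_0}\right)^{xd/4}=o(1).$$
A disjoint union of copies of such a graph satisfies the hypothesis, and each copy needs a seed.
\end{proof}

\section{Conclusions}\label{sec:concl}

Theorem \ref{thm:main} shows that, among graphs without small dense subgraphs, random graphs are the hardest to activate up to a constant factor. It is natural to ask whether this remains true with a factor of $1+o(1)$. Our use of independent copies loses a constant, so a new idea would be needed.

We have not determined the true loss in the second term of Theorem \ref{thm:main}. In particular, for $r=2$ we do not prove the bound $O(n/d^2)$ suggested in \cite{CFKR} for graphs with no $4$-cycles, or for expanders on $d^{2+o(1)}$ vertices. Either bound would imply that every finite projective plane is generated by a bounded number of points and lines.

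Finally, the upper bound of \cite{FKR} is attained by a polynomial time algorithm, while our proof is by contradiction. It would be interesting to find contagious sets of the size given by Theorem \ref{thm:main} efficiently.

\begin{thebibliography}{99}

\bibitem{ABW} E. Ackerman, O. Ben-Zwi and G. Wolfovitz. Combinatorial model and bounds for target set selection. {\em Theoret. Comput. Sci.}, 411: 4017--4022, 2010.

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi. A note on Ramsey numbers. {\em J. Combin. Theory Ser. A}, 29: 354--360, 1980.

\bibitem{AS} N. Alon and J. Spencer. {\em The Probabilistic Method}. Wiley, 4th edition, 2016.

\bibitem{AK1} O. Angel and B. Kolesnik. Sharp thresholds for contagious sets in random graphs. {\em Ann. Appl. Probab.}, 28: 1052--1098, 2018.

\bibitem{AK2} O. Angel and B. Kolesnik. Large deviations for subcritical bootstrap percolation on the Erd\H{o}s--R\'enyi graph. {\em J. Stat. Phys.}, 185: Article 8, 2021.

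\bibitem{BP} J. Balogh and B. Pittel. Bootstrap percolation on the random regular graph. {\em Random Structures Algorithms}, 30: 257--286, 2007.

\bibitem{BS} J. A. Bondy and M. Simonovits. Cycles of even length in graphs. {\em J. Combin. Theory Ser. B}, 16: 97--105, 1974.

\bibitem{CLR} J. Chalupa, P. L. Leath and G. R. Reich. Bootstrap percolation on a Bethe lattice. {\em J. Phys. C}, 12: L31--L35, 1979.

\bibitem{CFKR} A. Coja-Oghlan, U. Feige, M. Krivelevich and D. Reichman. Contagious sets in expanders. {\em SODA}, 1953--1987, 2015. arXiv:1306.2465.

\bibitem{FKR} U. Feige, M. Krivelevich and D. Reichman. Contagious sets in random graphs. {\em Ann. Appl. Probab.}, 27: 2675--2697, 2017.

\bibitem{GS} A. Guggiola and G. Semerjian. Minimal contagious sets in random regular graphs. {\em J. Stat. Phys.}, 158: 300--358, 2015.

\bibitem{JLTV} S. Janson, T. {\L}uczak, T. Turova and T. Vallier. Bootstrap percolation on the random graph $G_{n,p}$. {\em Ann. Appl. Probab.}, 22: 1989--2047, 2012.

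\bibitem{JST} O. Janzer, B. Sudakov and I. Tomon. Small subgraphs with large average degree. arXiv:2207.02170.

\bibitem{KS} J. Koml\'os and E. Szemer\'edi. Topological cliques in graphs. {\em Combin. Probab. Comput.}, 3: 247--256, 1994.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an. On a problem of K. Zarankiewicz. {\em Colloq. Math.}, 3: 50--57, 1954.

\bibitem{KMW} F. Kuhn, T. Moscibroda and R. Wattenhofer. Local computation: lower and upper bounds. {\em J. ACM}, 63: Article 17, 2016.

\bibitem{LN} R. Lyons and F. Nazarov. Perfect matchings as IID factors on non-amenable groups. {\em European J. Combin.}, 32: 1115--1125, 2011.

\bibitem{Re} D. Reichman. New bounds for contagious sets. {\em Discrete Math.}, 312: 1812--1814, 2012.

\end{thebibliography}
\end{document}
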